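\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cef}{c^{\mathrm{EF}}}
\newcommand{\cprop}{c^{\mathrm{PROP}}}
\newcommand{\ccd}{c^{\mathrm{CD}}_k}
\newcommand{\nmax}{n_{\max}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Fair Division Among Groups: \\ A Short Proof via Lattice Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Manurangsi and Suksompong proved that indivisible goods can be divided among any number of groups with $n$ agents in total so that the outcome is envy-free up to $O(\sqrt n)$ goods, and that this is optimal for a constant number of groups. We give a short proof of their upper and lower bounds for envy-freeness, proportionality, and consensus division. The proof has explicit constants and assumes no result from discrepancy theory. The upper bounds come from a geometric lemma: if each coordinate projection of a bounded open set has at most half the volume of the set, then its convex hull contains a lattice point. The lower bounds all come from one instance.
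\end{abstract}

\section{Introduction}

When goods are given to families or departments, the members of a group share one bundle but may disagree about its worth. If the goods are indivisible, some envy is unavoidable. It is usually measured by the number of goods that must be taken out of another group's bundle before an agent stops envying it, and an allocation in which $c$ goods always suffice is called \emph{envy-free up to $c$ goods (EF$c$)}.

For individual agents with additive utilities, $c=1$ is attainable \citep{LMMS04}. For two groups with $n$ agents in total, the best $c$ was first placed between $\Omega(\log n)$ \citep{KSV20} and $O(n)$ \citep{SS19}. \citet{MS22} then showed that it is $\Theta(\sqrt n)$, and that the upper bound holds for every number of groups.

Their proof is a reduction to discrepancy theory, and much of its difficulty lies in the results it invokes. These are the theorem of \citet{Spencer85}, its extension to arbitrarily many columns and to uneven splits \citep{LSV86}, and the multi-color bounds of \citet{DS03}. The difficulty cannot simply be bypassed, since the fairness bound in turn implies Spencer's $O(\sqrt n)$ bound \citep[Theorem~3.1]{MS22}. How short can a proof be if it has to include everything?

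\subsection{Our Results}

We give a complete proof that uses nothing beyond calculus, basic convexity, and the Cauchy--Schwarz inequality. Consider $k\ge2$ groups of sizes $n_1,\dots,n_k\ge1$, and put $n=n_1+\dots+n_k$ and $\nmax=\max_i n_i$. Let $\cef$, $\cprop$, and $\ccd$ be the least $c$ for which envy-freeness, proportionality, and consensus $1/k$-division, respectively, can always be achieved up to $c$ goods. Definitions are given in \textbf{Section~\ref{sec:prelim}}.

\begin{theorem}\label{thm:ef}
For all $k\ge2$ and $n_1,\dots,n_k\ge1$,
\[316\sqrt n\ \ge\ \cef(n_1,\dots,n_k)\ \ge\ \sqrt{\nmax}/18.\]
\end{theorem}

\begin{theorem}\label{thm:prop}
For all $k\ge2$ and $n_1,\dots,n_k\ge1$,
\[316\sqrt n\ \ge\ \cprop(n_1,\dots,n_k)\ \ge\ \sqrt{\nmax}/(9k).\]
\end{theorem}

\begin{theorem}\label{thm:cd}
For all $k\ge2$ and $n\ge1$,
\[316\sqrt n\ \ge\ \ccd(n)\ \ge\ \sqrt n/18.\]
\end{theorem}

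These statements imply the three main theorems of \citet[Theorems~1.1--1.3]{MS22}, whose lower bounds are $\Omega(\sqrt{\nmax/k^3})$ in the first two cases and $\Omega(\sqrt{n/k})$ in the third. The better dependence on $k$ is due to \citet{MM26}. Our contribution is the proof.

The shortest complete proof that we can assemble from the literature replaces Spencer's theorem by one of the recent proofs of the Koml\'os conjecture \citep{KL26,AS26}. It has five parts:
\begin{enumerate}[(i),itemsep=0pt]
\item a theorem on even splits, proved by lifting a measure to a higher dimension once for each vector while tracking its distances from its translates;
\item a further rounding argument that passes from even to uneven splits;
\item a recursion that passes from two bundles to $k$ bundles;
\item a reduction that separates each agent's large and small goods;
\item a lower bound on weighted discrepancy, with a reduction for each fairness notion.
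\end{enumerate}

In \textbf{Section~\ref{sec:upper}}, we replace both (i) and (ii) by a lemma about lattice points (Lemma~\ref{lem:shadow}). Its proof stays in one space and tracks only the volumes of coordinate projections. Its hypothesis is checked by a single integral estimate, and it yields the required uneven splits directly. There is no partial coloring, reduction of the number of goods, discretization, or bit-by-bit rounding. Steps (iii) and (iv) are due to \citet{DS03} and \citet{MS22}; we keep their ideas and prove each in one paragraph. In \textbf{Section~\ref{sec:lower}}, we replace (v) by one inequality about one instance.

\subsection{Further Related Work}

Guo, Fang, and Lu proved the Koml\'os conjecture in September 2026 \citep{GFL26}, building on work of \citet{SV26}, from which the cosine density used below is taken. \citet{KL26} found an elementary proof, whose induction stores the available freedom of movement in the mean of an auxiliary coordinate. \citet{Hollom26} gives an exposition and a history.

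The argument closest to ours is that of \citet[Section~2.3.1]{AS26}. They replace the fibers of a convex set by intervals of the same length, apply induction to keep the height of the centroid, and find a sign in a sufficiently long interval. Our induction follows this pattern. Their proof adds a dimension at each step, uses an exponentially weighted epigraph of a log-concave density, and carries an integral of translation distances that is tied to fiber lengths by an overlap identity. Working with projections removes these ingredients. Asking for an integer point instead of a sign vector is what gives us uneven splits. We have not seen Lemma~\ref{lem:shadow} stated elsewhere.

The operation in that lemma is the \emph{shaking} of \citet{Blaschke17}. Its effect on projections is familiar from compression proofs of the Loomis--Whitney inequality. Related symmetrizations were applied to lattice coverings by \citet{BS97} and \citet{Xue18}.

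As for lower bounds, \citet{CLS25} and \citet{MM26} improved those of \citet{MS22}. Our instance is that of Manurangsi and Meka, who combined repeated Hadamard columns with the complementary agents of Manurangsi and Suksompong; we only shorten its analysis. For proportionality, \citet{SSCK26} determined the optimal relaxation up to logarithmic factors.

\section{Preliminaries}\label{sec:prelim}

Write $[r]=\{1,\dots,r\}$, and let $G=[m]$ be the set of goods. Each agent has a utility function $u$ with $u(g)\ge0$ for $g\in G$ and $u(S)=\sum_{g\in S}u(g)$ for $S\subseteq G$. An \emph{allocation} $(A_1,\dots,A_k)$ partitions $G$ into possibly empty bundles, with $A_i$ going to group~$i$. Given vectors $(v_g)_{g\in G}$, we likewise write $v(S)=\sum_{g\in S}v_g$.

\subsection{Fairness Notions}

\begin{definition}
For an integer $c\ge0$, an allocation is
\begin{itemize}
\item \emph{EF$c$} if, for each agent $u$ in each group $i$ and each $i'\ne i$, we have $u(A_i)\ge u(A_{i'}\setminus B)$ for some $B\subseteq A_{i'}$ of size at most $c$;
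\item \emph{proportional up to $c$ goods (PROP$c$)} if, for each agent $u$ in each group $i$, we have $u(A_i)\ge u(G)/k-u(B)$ for some $B\subseteq G\setminus A_i$ of size at most $c$;
\item a \emph{consensus $1/k$-division up to $c$ goods} if the condition for EF$c$ holds for every agent and every pair $i,i'$, whichever group the agent belongs to.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:relations}
A consensus $1/k$-division up to $c$ goods is EF$c$, and an EF$c$ allocation is PROP$c$.
\end{proposition}

\begin{proof}
The first claim is immediate. For the second, fix an agent $u$ in group $i$. Among the sets that she removes from the other bundles, let $B$ be the one she values most. Then $u(A_i)\ge u(A_{i'})-u(B)$ for all $i'\in[k]$, and we average over $i'$.
\end{proof}

\subsection{Shadows and Centroids}

Let $E\subseteq\R^D$ be nonempty, bounded, and open. Its $i$th \emph{shadow} $P_iE\subseteq\R^{D-1}$ is obtained by deleting the $i$th coordinate of every point. We write $\vol$ for Lebesgue measure in the ambient space of a set, so shadows are measured in dimension $D-1$.

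The \emph{centroid} of $E$ is the mean of a uniformly random point of $E$. It lies in the convex hull $\conv E$. Otherwise, since $\conv E$ is open and convex, some linear function would be strictly larger at the centroid than at every point of $E$.

\section{Approximate Fair Division From Lattice Points}\label{sec:upper}

By Proposition~\ref{prop:relations}, the upper bounds in Theorems~\ref{thm:ef}--\ref{thm:cd} all follow from the next statement.

\begin{theorem}\label{thm:upper}
For any $n$ agents and any $k\ge2$, there is a consensus $1/k$-division up to $4\lceil78\sqrt n\,\rceil\le316\sqrt n$ goods.
\end{theorem}

\subsection{Small Shadows Force a Lattice Point}

A set with a small shadow has long fibers on average. If we push all the fibers down onto a hyperplane, the centroid ends up high, and the other shadows do not grow. A high point in the new set then gives a long segment in the convex hull of the old one.

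\begin{lemma}\label{lem:shadow}
Let $D\ge2$ and $0\le m\le D$. Let $E\subseteq\R^D$ be nonempty, bounded, and open, with
\[\vol(P_iE)\le\tfrac12\vol(E)\qquad\text{for all }i\in[m].\]
Then $\conv E$ contains a point whose first $m$ coordinates are integers and whose other coordinates agree with those of the centroid of $E$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, take the centroid. For $m\ge1$, write points as $(z,s)$, where $s$ is the $m$th coordinate and $z$ lists the others. Let $\ell(z)$ be the measure of the fiber $\{s:(z,s)\in E\}$, and define
\[E'=\{(z,s):0<s<\ell(z)\}.\]
This set is bounded, and it is open because $\ell$ is lower semicontinuous. It has the same volume as $E$, and the two centroids have the same $z$-coordinates. Since $\ell$ vanishes outside $P_mE$, the Cauchy--Schwarz inequality shows that the $m$th coordinate of the centroid of $E'$ is
\[h=\frac{\int\ell^2}{2\vol(E)}\ \ge\ \frac{(\int\ell)^2}{2\vol(E)\vol(P_mE)}=\frac{\vol(E)}{2\vol(P_mE)}\ \ge\ 1.\]

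Next, $\vol(P_iE')\le\vol(P_iE)$ for $i<m$. Indeed, fix all coordinates except the $i$th and the $m$th, and let $\ell^*$ be the supremum of $\ell$ as the $i$th coordinate varies. The corresponding section of $P_iE'$ is the interval $(0,\ell^*)$. That of $P_iE$ is the union of the fibers in question, so its measure is at least $\ell^*$. Now integrate over the fixed coordinates.

By induction, $\conv E'$ contains a point $(z,h)$ whose first $m-1$ coordinates are integers and whose last $D-m$ coordinates agree with the centroid of $E$. Write it as a convex combination $\sum_r\lambda_r(z_r,s_r)$ of points of $E'$. As $\ell(z_r)>s_r$, there are points $(z_r,a_r)$ and $(z_r,b_r)$ in $E$ with $b_r-a_r\ge s_r$. Hence $\conv E$ contains the segment from $(z,\sum_r\lambda_ra_r)$ to $(z,\sum_r\lambda_rb_r)$. This segment has length at least $h\ge1$, so it contains a point whose $m$th coordinate is an integer.
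\end{proof}

\subsection{Splitting the Goods}

We apply Lemma~\ref{lem:shadow} to a set whose first $m$ coordinates say how much of each good goes to the first part. These coordinates range over an interval that is longer than $2$ but contains no integers except $0$ and $1$. The excess length pays for the balance constraints.

\begin{lemma}\label{lem:split}
Let $v_1,\dots,v_m\in\R^d$ satisfy $\|v_g\|_2\le\rho$, where $\rho>0$, and let $p\in[1/3,2/3]$. Then some $S\subseteq G$ satisfies $\|v(S)-p\,v(G)\|_\infty\le26\rho$.
\end{lemma}

\begin{proof}
By scaling, assume that $\rho=1/26$. Let $f(y)=\prod_{j=1}^d\cos^2(\pi y_j/2)$ for $y\in(-1,1)^d$, and $f(y)=0$ elsewhere. This is an even, continuously differentiable probability density. If $Y$ has density $f$, then the variables $\tan(\pi Y_j/2)$ are independent, with mean $0$ and variance $\int_{-1}^1\sin^2(\pi s/2)\,ds=1$. So for each $g$,
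\begin{equation}\label{eq:derivative}
\int|\langle v_g,\nabla f\rangle|=\pi\,\mathbb E\,\Big|\sum_{j=1}^d(v_g)_j\tan(\pi Y_j/2)\Big|\le\pi\|v_g\|_2<\frac18.
\end{equation}

Let $I=(p-\frac43,p+\frac43)\subseteq(-1,2)$, and consider the bounded open set
\[E=\Big\{(x,y,t)\in I^m\times\R^d\times\R\ :\ 0<t<f\Big(y+\sum_{g\in G}(x_g-p)v_g\Big)\Big\}.\]
Its volume is $(8/3)^m$. It is invariant under $(x,y,t)\mapsto(2p\bone-x,-y,t)$, where $\bone$ is the all-ones vector, so its centroid has $y=0$.

Fix $g\in G$. For every choice of the coordinates $x_{g'}\in I$ with $g'\ne g$, translating $y$ shows that the corresponding section of $P_gE$ has volume
\[\int\sup_{|s|<4/3}f(y+sv_g)\,dy\ \le\ \int\Big(f(y)+\int_{-4/3}^{4/3}|\langle v_g,\nabla f(y+sv_g)\rangle|\,ds\Big)dy\ \overset{\eqref{eq:derivative}}{\le}\ 1+\frac83\cdot\frac18=\frac43.\]
Thus $\vol(P_gE)\le\frac43(8/3)^{m-1}=\frac12\vol(E)$.

Lemma~\ref{lem:shadow} now gives a point $(x,0,t)\in\conv E$ with $x\in\mathbb Z^m$. The conditions $x\in I^m$ and $\|y+\sum_g(x_g-p)v_g\|_\infty<1$ are convex and hold on $E$, so they hold at this point. Therefore $x\in\{0,1\}^m$, and $S=\{g:x_g=1\}$ is as required.
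\end{proof}

To obtain $k$ bundles, we split recursively, following \citet{DS03}. The error of an early split is shared among many bundles, so the total error does not grow with $k$.

\begin{lemma}\label{lem:many}
Let $v_1,\dots,v_m\in\R^d$ satisfy $\|v_g\|_2\le\rho$, where $\rho>0$. For every $k\ge1$, there is a partition $(A_1,\dots,A_k)$ of $G$ with $\|v(A_i)-v(G)/k\|_\infty\le78\rho(1-1/k)$ for all $i$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. For $k\ge2$, the numbers $k_1=\lfloor k/2\rfloor$ and $k_2=\lceil k/2\rceil$ lie in $[k/3,2k/3]$. Lemma~\ref{lem:split} splits $G$ into $G_1,G_2$ with $\|v(G_b)-(k_b/k)v(G)\|_\infty\le26\rho$ for $b=1,2$. Divide each $G_b$ into $k_b$ bundles by induction. A bundle $A_i$ obtained from $G_b$ satisfies
\[\Big\|v(A_i)-\frac{v(G)}k\Big\|_\infty\le78\rho\Big(1-\frac1{k_b}\Big)+\frac{26\rho}{k_b}=78\rho\Big(1-\frac2{3k_b}\Big)\le78\rho\Big(1-\frac1k\Big).\qedhere\]
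\end{proof}

\subsection{Upper Bound}

It remains to choose the vectors. As in \citet{MS22}, we balance the number of each agent's large goods and the value of her small goods. Her large goods in one bundle then make up for any shortfall in small goods.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $u^1,\dots,u^n$ be the utilities, and let $T=\lceil78\sqrt n\,\rceil$. We may assume that $m\ge3kT$, by adding worthless goods and discarding them at the end. Let $H_j$ be a set of $3kT$ goods that agent $j$ values most, and let $\theta_j=\min_{g\in H_j}u^j(g)$. For $g\notin H_j$, write $u^j(g)=\theta_jw_{j,g}$ with $w_{j,g}\in[0,1]$.

Define $v_g\in\R^{2n}$ by giving each agent $j$ two coordinates, equal to $(1,0)$ if $g\in H_j$ and to $(0,w_{j,g})$ otherwise. Then $\|v_g\|_2\le\sqrt n$, so Lemma~\ref{lem:many} gives an allocation with $\|v(A_i)-v(G)/k\|_\infty\le T$ for all $i$. For all $i,i'\in[k]$, the two coordinates of agent $j$ yield
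\[2T\le|A_i\cap H_j|\le4T\qquad\text{and}\qquad u^j(A_{i'}\setminus H_j)-u^j(A_i\setminus H_j)\le2T\theta_j.\]
Consequently,
\[u^j(A_i)\ge2T\theta_j+u^j(A_i\setminus H_j)\ge u^j(A_{i'}\setminus H_j).\]
It therefore suffices to remove $B=A_{i'}\cap H_j$, which has at most $4T$ goods.
\end{proof}

\section{Lower Bounds From a Single Instance}\label{sec:lower}

In the instance below, the first group can be satisfied only by receiving a surplus of goods. The other groups, which just count goods, limit that surplus.

\begin{theorem}\label{thm:lower}
Let $k\ge2$, and let $q\ge1$ be a power of two. There is an instance with group sizes $2q,1,\dots,1$ in which PROP$c$ requires $c\ge\sqrt q/(3k+3)$ and EF$c$ requires $c\ge\sqrt q/9$. Every utility function in the instance occurs in the first group.
\end{theorem}

\begin{proof}
Write $q=2^r$. For each \emph{type} $\tau\in\{0,1\}^r$, create $\lfloor k/2\rfloor$ goods. The $q$ vectors $h_a\in\{\pm1\}^q$ given by $h_a(\tau)=(-1)^{\langle a,\tau\rangle}$, for $a\in\{0,1\}^r$, are pairwise orthogonal. For each $a$ and each sign, the first group has an agent who values a good of type $\tau$ at $(1\pm h_a(\tau))/2$. The agents in the other groups value every good at $1$, as does the agent with $a=0$ and the plus sign.

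Consider a PROP$c$ allocation. Let $w_\tau$ be the number of goods of type $\tau$ in $A_1$, minus $\lfloor k/2\rfloor/k$. The subtracted number lies in $[1/3,1/2]$, so $|w_\tau|\ge1/3$. By orthogonality,
\[\sum_a\langle h_a,w\rangle^2=q\|w\|_2^2\ge q^2/9,\]
so $|\langle h_a,w\rangle|\ge\sqrt q/3$ for some $a$. No good is worth more than $1$, so the two agents with this $a$ give $\frac12\langle\bone\pm h_a,w\rangle\ge-c$. Since $\langle\bone,w\rangle=|A_1|-m/k$, we obtain
\begin{equation}\label{eq:surplus}
\Big(|A_1|-\frac mk\Big)+2c\ \ge\ \frac{\sqrt q}3.
\end{equation}

Proportionality for the other groups gives $|A_i|\ge m/k-c$ for $i\ne1$. Hence $|A_1|-m/k\le(k-1)c$, and \eqref{eq:surplus} yields $c\ge\sqrt q/(3k+3)$.

An EF$c$ allocation is PROP$c$, so it satisfies \eqref{eq:surplus} as well. It also has $|A_i|\ge|A_1|-c$ for all $i$. Averaging over $i$ gives $|A_1|-m/k\le c$, and so $c\ge\sqrt q/9$.
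\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:ef}--\ref{thm:cd}]
A single good that everyone values shows that all three quantities are at least $1$. This covers $\nmax=1$ in the first two theorems and $n=1$ in the third.

If $\nmax\ge2$, relabel the groups so that the first is largest, and choose a power of two $q$ with $2q\le\nmax<4q$. Take the instance of Theorem~\ref{thm:lower} and fill the remaining places with agents who value nothing. Since $\sqrt q>\sqrt{\nmax}/2$ and $6k+6\le9k$, the bounds of Theorems~\ref{thm:ef} and~\ref{thm:prop} follow.

For Theorem~\ref{thm:cd} with $n\ge2$, choose $q$ with $2q\le n<4q$. Take the $2q$ agents of the first group, together with $n-2q$ agents who value nothing. A consensus $1/k$-division up to $c$ goods for them is EF$c$ for the whole instance of Theorem~\ref{thm:lower}, because every utility function occurs in the first group. Thus $c\ge\sqrt q/9>\sqrt n/18$.
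\end{proof}

\section{Conclusion and Future Work}

We have derived the main bounds of \citet{MS22} from a lemma on lattice points and a single hard instance, without appeal to any discrepancy theorem. We made no attempt to optimize the constants. Our argument concerns existence only, and it does not replace their separate results on efficient computation and NP-hardness.

Two questions remain about the method. The first is whether Lemma~\ref{lem:shadow} has an efficient version for the sets used in Lemma~\ref{lem:split}. The second is whether the recursion can be removed. An interval centered at $1/k$ that avoids $-1$ has length at most $2+2/k$, which leaves too little room for our estimate when $k$ is large. Producing all $k$ bundles in one step therefore seems to need a different set or a different lemma.

\begin{thebibliography}{99}

\bibitem[Akbas and Sra(2026)]{AS26}
E.~Akbas and S.~Sra.
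Tighter bounds on Koml\'os discrepancy: existence and algorithmic results.
arXiv:2609.27172, 2026.

\bibitem[Banaszczyk and Szarek(1997)]{BS97}
W.~Banaszczyk and S.~J. Szarek.
Lattice coverings and Gaussian measures of $n$-dimensional convex bodies.
\emph{Discrete \& Computational Geometry}, 17:283--286, 1997.

\bibitem[Blaschke(1917)]{Blaschke17}
W.~Blaschke.
\"Uber affine Geometrie XI: L\"osung des ``Vierpunktproblems'' von Sylvester aus der Theorie der geometrischen Wahrscheinlichkeiten.
\emph{Leipziger Berichte}, 69:436--453, 1917.

\bibitem[Caragiannis et~al.(2025)]{CLS25}
I.~Caragiannis, K.~G. Larsen, and S.~Shyam.
A new lower bound for multi-color discrepancy with applications to fair division.
arXiv:2502.10516, 2025.

\bibitem[Doerr and Srivastav(2003)]{DS03}
B.~Doerr and A.~Srivastav.
Multicolour discrepancies.
\emph{Combinatorics, Probability and Computing}, 12:365--399, 2003.

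\bibitem[Guo et~al.(2026)]{GFL26}
Guo, Fang, and Lu.
Preprint proving the Koml\'os conjecture with constant $3\sqrt{2\pi}$, September 2026.
Cited as described in \citet{KL26}.

\bibitem[Hollom(2026)]{Hollom26}
L.~Hollom.
Proving the Koml\'os conjecture slowly.
arXiv:2611.03427, 2026.

\bibitem[Karingula and Lovett(2026)]{KL26}
S.~R. Karingula and S.~Lovett.
An elementary proof of the Koml\'os conjecture.
arXiv:2609.20979, 2026.

\bibitem[Kyropoulou et~al.(2020)]{KSV20}
M.~Kyropoulou, W.~Suksompong, and A.~A. Voudouris.
Almost envy-freeness in group resource allocation.
\emph{Theoretical Computer Science}, 841:110--123, 2020.

\bibitem[Lipton et~al.(2004)]{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of the 5th ACM Conference on Electronic Commerce}, pages 125--131, 2004.

\bibitem[Lov\'asz et~al.(1986)]{LSV86}
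L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
Discrepancy of set-systems and matrices.
\emph{European Journal of Combinatorics}, 7:151--160, 1986.

\bibitem[Manurangsi and Meka(2026)]{MM26}
P.~Manurangsi and R.~Meka.
Tight lower bound for multicolor discrepancy.
\emph{TheoretiCS}, Article 18, 2026. arXiv:2504.18489.

\bibitem[Manurangsi and Suksompong(2022)]{MS22}
P.~Manurangsi and W.~Suksompong.
Almost envy-freeness for groups: Improved bounds via discrepancy theory.
\emph{Theoretical Computer Science}, 930:179--195, 2022. arXiv:2105.01609.

\bibitem[Segal-Halevi and Suksompong(2019)]{SS19}
E.~Segal-Halevi and W.~Suksompong.
Democratic fair allocation of indivisible goods.
\emph{Artificial Intelligence}, 277:103167, 2019.

\bibitem[Shekhovtsov et~al.(2026)]{SSCK26}
A.~Shekhovtsov, G.~Sokolov, M.~Cherniavskii, and A.~Kupavskii.
Nearly tight bounds for proportional group fair divisions and one-sided discrepancy.
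arXiv:2609.03682, 2026.

\bibitem[Smirnov and Vershynin(2026)]{SV26}
Smirnov and Vershynin.
Preprint on online discrepancy and Fisher information, 2026.
Cited as described in \citet{AS26} and \citet{KL26}.

\bibitem[Spencer(1985)]{Spencer85}
J.~Spencer.
Six standard deviations suffice.
\emph{Transactions of the American Mathematical Society}, 289:679--706, 1985.

\bibitem[Xue(2018)]{Xue18}
F.~Xue.
On the lattice point covering problem in dimension 2.
arXiv:1810.03555, 2018.

\end{thebibliography}

\end{document}
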